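\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\ch}{\mathsf C}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\wFV}{\operatorname{wFV}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cost}{\operatorname{cost}}
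\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Sharp exponents for homological Dehn functions]{Sharp exponents for homological Dehn functions from non-proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-sided quantitative form of the combination theorem of Sauer and Weis. For a cocompact action on a locally finite acyclic complex whose stabilizers are undistorted and have Euclidean filling exponents, the group has Euclidean filling exponents if and only if the complex does. A nilpotent example shows that a subpolynomial error cannot be avoided. For arbitrary complexes we reduce the filling hypotheses of the combination theorem to one condition in each dimension, and we prove a converse.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

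The \emph{$k$-th homological Dehn function} $\FV^k_Y(v)$ of a complex $Y$ is the largest $\ell^1$-norm needed to fill a cellular $(k-1)$-cycle of norm at most $v$. For a group of type $\FP_k$, a free resolution takes the place of the cellular chains. We write $f\preccurlyeq g$ if $f(v)\le Cg(Cv+C)+Cv+C$ for some $C$. For a group or complex $Y$ and $k\ge2$ we consider the \emph{filling exponent}
\[
 e_k(Y)=\inf\Bigl\{\alpha\ge \tfrac{k}{k-1}\Bigm| \FV^k_Y\preccurlyeq v^\alpha\Bigr\}\in\Bigl[\tfrac k{k-1},\infty\Bigr],
\]
and we set $e_1(Y)=\infty$. We say that $Y$ has \emph{Euclidean exponents up to degree $d$} if $e_k(Y)=k/(k-1)$ for $2\le k\le d$. Coefficients lie in a fixed normed ring $\calZ$ (see Section~\ref{sec:chains}); the main case is $\calZ=\bbZ$.

Let $d\ge2$, let $\Gamma$ be a finitely generated group, and let $X$ be a $(d-1)$-acyclic $\Gamma$-simplicial complex with cocompact $d$-skeleton. Stabilizers are assumed to fix their simplices pointwise. Sauer and Weis \cite[Theorem~5.13 and Proposition~5.15]{SW} prove that $\FV^2_\Gamma,\dots,\FV^d_\Gamma$ are polynomially bounded under the following hypotheses.
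\begin{enumerate}[label=(SW\arabic*),leftmargin=*]
\item The weighted filling functions $\wFV^k_X$, recalled in Section~\ref{sec:general}, are polynomial for all $k\le d$. For locally finite $X$ this means that $\FV^k_X$ is polynomial for $2\le k\le d$.
\item The stabilizer of every $i$-simplex is finitely generated, polynomially distorted and of type $\FP_{d-i}$, and its functions $\FV^k$ are polynomial for $2\le k\le d-i$.
\end{enumerate}
Their theorem does not specify a degree. This paper addresses two questions: What is the exponent of $\FV^d_\Gamma$? Which of the hypotheses are needed?

\subsection{Results and applications}
We keep the above assumptions on $\Gamma$ and $X$, but not (SW1) and (SW2). If $X$ is locally finite, all stabilizers are commensurable, so it suffices to consider one of them. Our main result is proved in Section~\ref{sec:combination}.

\begin{thmalpha}\label{A}
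Let $X$ be locally finite, and let $H$ be a vertex stabilizer. Assume that $H$ is of type $\FP_d$ and that, for some $\eta\ge0$ and $\lambda\ge1$,
\begin{enumerate}[label=\upshape(\roman*)]
\item the distortion function of $H$ in $\Gamma$ is $\preccurlyeq n^{1+\eta}$;
\item $\FV^k_H\preccurlyeq v^{k/(k-1)+\eta}$ for $2\le k\le d-1$;
\item $\FV^d_H\preccurlyeq v^{\lambda d/(d-1)}$.
\end{enumerate}
Then
\[
 \frac{e_d(X)}{1+A\sqrt\eta}\ \le\ e_d(\Gamma)\ \le\ (1+A\sqrt\eta)\,\lambda\,\max\Bigl\{e_d(X),\ 2-\frac1{e_{d-1}(\Gamma)}\Bigr\},
\]
where $A$ depends only on $d$ and on an upper bound for $\eta$.
\end{thmalpha}

Suitable $\eta$ and $\lambda$ exist whenever (SW2) holds. Thus Theorem~\ref{A} contains the locally finite case of the theorem of Sauer and Weis, together with a converse. Letting $\eta$ tend to $0$ gives sharp statements.

\begin{coralpha}\label{B}
Let $X$ be locally finite, and let the vertex stabilizer $H$ be undistorted and of type $\FP_d$.
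\begin{enumerate}[label=\upshape(\arabic*)]
\item If $H$ has Euclidean exponents up to degree $d$, then
\[
 e_d(X)\le e_d(\Gamma)\le\max\bigl\{e_d(X),\ 2-1/e_{d-1}(\Gamma)\bigr\}.
\]
In particular, $\Gamma$ has Euclidean exponents up to degree $d$ if and only if $X$ does, and $e_d(\Gamma)=e_d(X)$ whenever $e_d(X)\ge2$.
\item In any case, $e_2(X)\le e_2(\Gamma)\le \frac12\,e_2(X)\,e_2(H)$.
\end{enumerate}
\end{coralpha}

The second term of the maximum cannot be dropped, and the upper bound in (2) is attained by $H\times\bbZ^2$ (Example~\ref{ex:products}). Over $\bbZ$, locally finite cocompact $\operatorname{CAT}(0)$-complexes have Euclidean exponents \cite{Gr,W05}. For actions on them, Euclidean exponents therefore pass from undistorted stabilizers to the whole group.

One might hope that the Euclidean inequalities themselves pass from $X$ and $H$ to $\Gamma$, and not only their exponents. This is false already when $X$ is a line. The following combines Corollary~\ref{cor:quadratic} and Theorem~\ref{thm:nilpotent}.

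\begin{thmalpha}\label{C}
Let $\calZ=\bbZ$. If $X$ is locally finite, $H$ is undistorted and of type $\FP_2$, and $\FV^2_X,\FV^2_H\preccurlyeq v^2$, then for large $v$
\[
 \FV^2_\Gamma(v)\le v^2\exp\bigl(C\sqrt{\log v\,\log\log v}\bigr).
\]
There is a nilpotent group $\Gamma=H\rtimes\bbZ$, acting on $X=\bbR$, which satisfies these hypotheses and has $\FV^2_\Gamma\not\preccurlyeq v^2$.
\end{thmalpha}

Without local finiteness we obtain the next result, which is proved with an explicit bound in Section~\ref{sec:general}. Its first part implies the theorem of Sauer and Weis in full generality.

\begin{thmalpha}\label{D}
Assume that the stabilizer of every $i$-simplex of $X$ is of type $\FP_{d-i}$. Then $\FV^d_\Gamma$ is polynomial provided that
\begin{enumerate}[label=\upshape(\roman*)]
\item $\wFV^d_X$ is polynomial;
\item the stabilizers of $(d-1)$-simplices are polynomially distorted;
\item for $2\le k\le d$, the stabilizers of $(d-k)$-simplices have polynomial $\FV^k$.
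\end{enumerate}
If \textup{(SW2)} holds, then $\FV^d_\Gamma$ is polynomial if and only if $\wFV^d_X$ is.
\end{thmalpha}

Example~\ref{ex:square} shows that the weights cannot be omitted here, and that local finiteness cannot be omitted from Theorem~\ref{A}. We do not know the optimal dependence on $\eta>0$ in Theorem~\ref{A}, nor whether the upper bound in Corollary~\ref{B}(2) is attained when both $e_2(X)$ and $e_2(H)$ exceed $2$.

\subsection{The method}
We view $\Gamma$ as a bundle over $\Gamma/H$ whose fibers are the cosets. To fill a cycle, we fill its projection and lift the result. Lifting a chain of size $N$ in one step costs a power of $N$ for every cell. We instead lift it through scales $B^m,\dots,B,1$, and at each scale we coarsen the base by a random map. An $i$-cell survives the coarsening at scale $r$ with probability about $r^{-i}$, which cancels the volume $r^i$ of its lift. For $\eta=0$ the total loss is $(\log N)^{O(m)}B^d$, and this is $N^{o(1)}$ for a suitable $B$.

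Besides \cite{SW}, the closest earlier work is that of Llosa Isenrich and Weis \cite{LW}. Suppose that the stabilizers are undistorted and that the homotopical Dehn functions of $X$ and $H$ have degrees $\alpha,\beta\ge 2$. Their Theorems~B and~C bound the degree of the homotopical Dehn function of $\Gamma$ by $1+\beta$ for trees and by $\alpha(1+\beta)$ for locally finite complexes. Our homological bound is $\alpha\beta/2$. In degrees $d\ge3$ they treat trees, with no assumption on distortion or local finiteness \cite[Theorem~D]{LW}; see also \cite[Proposition~6.1]{BBD}. For Euclidean stabilizers this gives the exponent $d/(d-2)$, compared with $d/(d-1)$ in Corollary~\ref{B}. Theorem~\ref{D} extends their result for trees by a double complex argument in the spirit of Brown \cite{Br}.

Several of our tools come from elsewhere. Approximating a cycle at many scales is the method of Young \cite{Y13}. Random partitions were used for extension problems by Lee and Naor \cite{LN}, and random maps for filling problems by Leuzinger and Young \cite{LY}. Our random maps are the exponential clusterings of \cite{MPX,MPVX}. Lemmas~\ref{lem:radius} and~\ref{lem:round} are discrete forms of arguments of Gromov \cite{Gr} and Wenger \cite{W05}. The lower bound in Theorem~\ref{C} uses Wenger's blow-down method \cite{W11}.

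\section{Chains in metric spaces}\label{sec:chains}

In this section we express filling functions through chains of small simplices, and we show how to coarsen such chains.

\subsection{Conventions}
As in \cite{SW}, $\calZ$ is a nonzero ring with a subadditive and submultiplicative norm such that $|{-a}|=|a|$ and $|a|\ge1$ for $a\ne0$. Chains carry the $\ell^1$-norm, so a chain of norm $v$ involves at most $v$ cells. Cycles of degree $0$ are reduced. Tensor products of simplicial chain complexes are the free $\calZ$-modules on the product cells, with the usual signs. The letter $C$ denotes varying constants, which may depend on the groups, the complexes and earlier constants, but never on the chain under consideration. \emph{Bounded} means at most $C$.

For a metric space $Y$, let $\ch(Y)$ be the oriented chain complex of the full simplex on $Y$; tuples with a repeated entry are zero. The augmentation $\eps$ is extended by zero to positive degrees. The \emph{mesh} of a chain is the largest diameter of one of its simplices. Maps of sets induce chain maps that do not increase norms. For $y\in Y$ and a cycle $z$, the cone $y*z$ fills $z$ and has norm at most $\norm z$.

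Fix a total order on $Y$. For $y_0<\dots<y_k$ and maps $f,f'$ defined on $Y$, set
\begin{align}
 \Delta[y_0,\dots,y_k]&=\sum_i[y_0,\dots,y_i]\otimes[y_i,\dots,y_k],\notag\\
 h[y_0,\dots,y_k]&=\sum_i(-1)^i[fy_0,\dots,fy_i,f'y_i,\dots,f'y_k].\label{eq:prism}
\end{align}
The diagonal $\Delta$ is a coassociative chain map with counit $\eps$, and it commutes with weakly monotone maps. The prism operator $h$ satisfies $\partial h+h\partial=f'-f$.

A chain is \emph{connected} if the union of its simplices is connected. A connected chain $c$ of mesh $t$ has diameter at most $t\norm c$. In positive degrees, the components of a cycle are cycles, and components of a filling that share no vertex with the cycle can be discarded.

\subsection{Comparison with resolutions}
We consider two situations.
\begin{enumerate}[label=(\alph*)]
\item $Y=G$ is a group of type $\FP_k$ with a word metric, and $P$ is a free resolution of $\calZ$ that is finitely generated in degrees $\le k$. Its cells are the translates $ge$ of basis elements, and $ge$ is located at $g$.
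\item $G=\Gamma$, $k=d$ and $P=C_*(X)$, with $X$ and $H$ as in Theorem~\ref{A}, and $Y=\Gamma/H$ carries an invariant metric with finite balls.
\end{enumerate}
Call a $\calZ$-linear map $\phi$ between these complexes \emph{controlled} if the set $\{g^{-1}\phi(ge)\mid g\in G\}$ is finite for every cell $e$.

\begin{lem}\label{lem:compare}
There are controlled augmentation-preserving chain maps $f\colon\ch(Y)\to P$ and $\iota\colon P\to\ch(Y)$ in degrees $\le k$, and controlled homotopies $\iota f\simeq\id$ and $f\iota\simeq\id$ in degrees $\le k-1$.
\end{lem}

\begin{proof}
Sums and composites of controlled maps are controlled. In the usual inductive construction, which starts in degree $-1$, the value $\phi(e)$ has to fill a cycle $\phi'(e)$, where $\phi'$ is already known to be controlled. For an orbit representative $e$, choose fillings of the finitely many cycles $g^{-1}\phi'(ge)$. Write each cell in the orbit as $\pm ge$ for one $g$, and let $\phi(ge)$ be the $g$-translate of the chosen filling. The stabilizer of $e$ has finite orbits on the cells of both complexes, so $\phi$ is controlled.
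\end{proof}

In each degree $\le k$, the cells of $P$ and the simplices of bounded diameter in $Y$ form finitely many orbits. On these cells a controlled map has values of bounded norm and mesh, and in case (a) it moves supports a bounded distance. Hence every $(k-1)$-cycle $z$ of bounded mesh has a filling of bounded mesh and of norm at most $C\FV^k_P(C\norm z)+C\norm z$. Conversely, for a $(k-1)$-cycle $u$ in $P$, a filling $y$ of $\iota u$ of bounded mesh yields a filling of $u$ of norm at most $C\norm y+C\norm u$. We use these facts freely.

\begin{lem}\label{lem:radius}
In case \textup{(a)}, let $k\ge2$ and $\FV^k_G\preccurlyeq v^\gamma$ with $\gamma>1$. Then every $(k-1)$-cycle $u$ in $P$ has a filling of norm at most $C\norm u^\gamma$ that lies within distance $C\norm u^{\gamma-1}$ of $u$. The same holds for cycles and fillings of bounded mesh in $\ch(G)$.
\end{lem}

\begin{proof}
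Nonzero chains have norm at least $1$, so $\FV^k_P(v)\le Cv^\gamma$ for all $v\ge0$. Choose $c_0\ge1$ such that the boundary of each $k$-cell lies within $c_0$ of it. Let $y$ be a filling of $u$ whose norm is within $1/2$ of the infimum. Let $y_s$ be the part of $y$ at distance greater than $s$ from $u$, and put $M(s)=\norm{y_s}$.

The cycle $\partial y_s=u-\partial(y-y_s)$ lies within $s+c_0$ of $u$, while $\partial y_{s+2c_0}$ lies outside this neighborhood. So $\norm{\partial y_s}\le C(M(s)-M(s+2c_0))$. We may replace $y_s$ by any other filling of its boundary, which shows $M(s)\le\FV^k_P(\norm{\partial y_s})+1/2$. If $M(s)\neq0$, then $M(s)\ge1$, and therefore $M(s)\le C(M(s)-M(s+2c_0))^\gamma$. By concavity,
\[
 M(s)^{1-1/\gamma}-M(s+2c_0)^{1-1/\gamma}\ge(1-1/\gamma)\,\frac{M(s)-M(s+2c_0)}{M(s)^{1/\gamma}}\ge\frac1C.
\]
Thus $M(s)=0$ for $s\ge C\norm y^{1-1/\gamma}$, and $\norm y\le C\norm u^\gamma$. The last assertion follows from Lemma~\ref{lem:compare}.
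\end{proof}

\subsection{Random coarsening}
The next lemma is essentially contained in \cite{MPX,MPVX}. It serves as a deformation theorem that needs no bound on the dimension of the space.

\begin{lem}\label{lem:random}
Let $S$ be a metric space with at most $n$ points, and let $r>0$. There is a random map $\pi\colon S\to S$ that moves every point by at most $r$, such that for any $k+1$ points forming a set of diameter at most $t$, the probability that $\pi$ is injective on them is at most $2\,(2t\log(2n)/r)^k$.
\end{lem}

We call $\pi$ a \emph{random map at scale $r$}.

\begin{proof}
Let $\xi_y$, $y\in S$, be independent exponential variables of rate $\beta=\log(2n)/r$. Let $\pi(x)$ be the almost surely unique point $y$ that maximizes $\xi_y-d_S(x,y)$.

If $\pi$ is injective on the given points $x_0,\dots,x_k$, then at least $k+1$ of the numbers $\zeta_y=\xi_y-d_S(x_0,y)$ lie within $2t$ of the largest one. Condition on the set $I$ of indices of the $k$ largest $\zeta_y$ and on all other values, and let $T$ be the largest of these other values. The $\zeta_y$ with $y\in I$ are then independent and conditioned to exceed $T$. By memorylessness, each of them is at most $T+2t$ with probability at most $2\beta t$. So $\pi$ is injective on the $x_i$ with probability at most $(2\beta t)^k$.

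Finally, condition on the event that all $\xi_y\le r$. It has probability at least $1-ne^{-\beta r}=1/2$, and on it $d_S(x,\pi x)\le\xi_{\pi x}-\xi_x\le r$.
\end{proof}

\begin{lem}\label{lem:round}
Under the assumptions of Lemma~\ref{lem:radius}, let $z$ be a $k$-cycle in $P$ with $\norm z\le v$, where $v\ge2$. Then $z$ is a sum of cycles of diameter at most $Cv^{1-1/\gamma}\log v$ whose norms add up to at most $3\norm z$.
\end{lem}

\begin{proof}
Apply a random map $\pi$ at scale $r=Kv^{1-1/\gamma}\log v$ to the locations of the cells of $z$, where $K$ is a large constant. Write $z=\sum_xz^x$, where $z^x$ consists of the cells mapped to $x$. Call a cell of $z$ \emph{cut} if some cell of $z$ within distance $2c_0$ has a different image. This has probability at most $C\log v/r$. Since $\partial z=0$, the sum $\sum_x\norm{\partial z^x}$ is at most $C$ times the norm of the cut part of $z$. So for some $\pi$ we have
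\[
 \sum_x\norm{\partial z^x}\le CK^{-1}v^{1/\gamma-1}\norm z\le CK^{-1}\norm z^{1/\gamma}.
\]
Fill $\partial z^x$ by a chain $y^x$ as in Lemma~\ref{lem:radius}. For large $K$ we get $\sum_x\norm{y^x}\le\norm z/2$. The cycles $z^x-y^x$ have the required diameter and total norm at most $3\norm z/2$. Repeat with the remaining cycle $\sum_xy^x$. The process stops because nonzero chains have norm at least $1$.
\end{proof}

\section{Filling near a coset}\label{sec:coset}

In this section we construct the chain maps that pass from one scale to the next. Here and in Section~\ref{sec:combination} we are in the situation of Theorem~\ref{A}, with $\eta\le\eta_0$. Hypothesis (iii) is used only for the upper bound in Section~\ref{sec:proofA}.

Choose a finite generating set of $\Gamma$ that contains one of $H$. Since $X$ is connected and locally finite, $H$ is commensurated. So any two left cosets of $H$ are at finite Hausdorff distance in $\Gamma$. We equip $Y=\Gamma/H$ with this distance. It is invariant, its balls are finite, and the projection $p\colon\Gamma\to Y$ is Lipschitz. We order $Y$ and $\Gamma$ so that $p$ is weakly monotone.

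\begin{defn}
A chain in $\ch(\Gamma)$ is \emph{$r$-close} to a coset $F\in Y$ if its mesh is at most $r$ and its vertices lie within $r$ of $F$. It is $r$-close to a simplex $\tau$ of $\ch(Y)$ if it is $r$-close to every vertex of $\tau$.
\end{defn}

Let $N$ be a large parameter, and set
\[
 L=N^\eta\log N.
\]
Constants implied by $O(\cdot)$ in an exponent depend \emph{only on $d$ and $\eta_0$}. We write $x\lesssim x'$ if $x\le L^{O(1)}x'$ once $N\ge C$, and we call $x$ \emph{moderate} if $x\le N^{O(1)}$. Every constant is $\lesssim1$, the number $L$ is moderate, and every moderate $x\ge1$ satisfies $x^\eta\lesssim1$ and $\log x\lesssim1$.

\begin{lem}\label{lem:coarse}
Let $2\le k\le d-1$. Let $z$ be a $(k-1)$-cycle that is $r$-close to a coset $F$, where $r\ge1$ and $\norm z$ are moderate. Then $z$ has a filling of norm $\lesssim\norm z^{k/(k-1)}$ that is $r'$-close to $F$, with $r'\lesssim r$. If $r$ is bounded, then $r'$ can be chosen bounded independently of $N$.
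\end{lem}

\begin{proof}
After a translation, $F=H$. Using a nearest point projection and \eqref{eq:prism}, we may assume that $z$ lies in $H$ and has mesh at most $3r$ in the metric of $\Gamma$. For bounded $r$ the claim now follows from (ii).

In general, we define a chain map $\rho$ on the simplices of $z$ and their faces, with values of bounded mesh in $\ch(H)$. It fixes vertices. It sends an edge to a geodesic path in $H$, which has length $\lesssim r$ by (i). For an $i$-simplex $b$ with $i\ge2$, let $\rho b$ be the filling of $\rho\partial b$ given by Lemma~\ref{lem:radius} with $\gamma=i/(i-1)+\eta$. By induction $\norm{\rho\partial b}\lesssim r^{i-1}$. Hence $\norm{\rho b}\lesssim r^i$, and $\rho b$ lies within distance $\lesssim r$ of $b$. By (ii), $\rho z$ has a filling $y$ in $\ch(H)$ of bounded mesh with
\[
 \norm y\lesssim\bigl(\norm z\,r^{k-1}\bigr)^{k/(k-1)}=\norm z^{k/(k-1)}r^k .
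\]

Let $\pi$ be a random map at scale $r$ on the vertices of $y$ and of all $\rho b$. The number of these vertices is moderate, so Lemma~\ref{lem:random} gives
\[
 \bbE\norm{\pi\rho b}\lesssim1\qquad\text{and}\qquad\bbE\norm{\pi y}\lesssim\norm z^{k/(k-1)}.
\]
Define inductively $h(b)=g_b*(b-\pi\rho b-h\partial b)$, where $g_b$ is a vertex of $b$. Then $\partial h+h\partial=\id-\pi\rho$, the chain $h(b)$ lies within distance $\lesssim r$ of $b$, and $\bbE\norm{h(b)}\lesssim1$. So $hz+\pi y$ is a filling of $z$ in $\ch(H)$ of mesh $\lesssim r$, and for some $\pi$ it has the required norm.
\end{proof}

\begin{prop}\label{prop:step}
There is $\kappa=\kappa(d,\eta_0)\ge0$ such that for large $N$ and $1\le r\le s\le2N$ there is an augmentation-preserving chain map $\psi\colon\ch(Y)\otimes\ch(\Gamma)\to\ch(\Gamma)$ with the following properties, for simplices $\tau$ and $b$.
\begin{enumerate}[label=\upshape(\arabic*)]
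\item If $b$ is $r$-close to $\tau$, then $\psi(\tau\otimes b)=\eps(\tau)\,b$.
\item If $k=\dim\tau+\dim b\le d-1$, $\diam\tau\le r$, and $b$ is $s$-close to $\tau$, then $\psi(\tau\otimes b)$ is $L^\kappa r$-close to $\tau$ and has norm at most $L^\kappa(s/r)^k$.
\end{enumerate}
If $r$ is bounded, then $L^\kappa r$ can be replaced by a constant independent of $N$.
\end{prop}

\begin{proof}
The cells in (1) span a subcomplex, on which the formula defines a chain map obeying the estimates in (2). The cells in (2) also span a subcomplex. We define $\psi$ on those not covered by (1) by induction on $k$.

For $k=0$, let $\psi(F\otimes g)$ be a point of $F$ nearest to $g$. Whether or not (1) applies, $\psi(F\otimes g)$ is then a point within $r$ of $F$ and within $s$ of $g$.

For $k\ge1$, choose a vertex $F$ of $\tau$. If $k=1$, then $\psi\partial(\tau\otimes b)$ is the difference of two points that lie within $2r$ of $F$ and at most $3s$ apart. Join each of them to a nearest point of $F$ by one edge. By (i), the two points of $F$ are joined by a path in $F$ of length $\lesssim s$. Keeping every $\lfloor r\rfloor$-th vertex of this path and its endpoint, we obtain a filling of norm $\lesssim s/r$ that is $3r$-close to $\tau$.

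If $k\ge2$, then $\psi\partial(\tau\otimes b)$ has norm $\lesssim(s/r)^{k-1}$ and is $r'$-close to $F$ with $r'\lesssim r$. Lemma~\ref{lem:coarse} provides a filling as in (2). This induction has $d$ steps, so the exponents of $L$ depend only on $d$ and $\eta_0$. If $r$ is bounded, every step keeps the closeness bounded.

Finally, $\ch(\Gamma)$ is acyclic, so $\psi$ extends to all remaining cells.
\end{proof}

\section{A combination result}\label{sec:combination}

In this section we decompose a cycle in $\Gamma$ into cycles that each lie near a single coset, and we deduce Theorem~\ref{A}.

\subsection{Descending through the scales}
Fix a constant $t\ge1$, and let $N$ be large. Set
\[
 B=\exp\sqrt{\log N\,\log L},\qquad r_j=B^j,
\]
and let $m$ be the least positive integer with $L^{\kappa+1}r_m\ge N$. Put $s_m=N$ and $s_j=L^{\kappa+1}r_j$ for $0<j<m$. The number $s_0$ is a constant, specified in the proof of Lemma~\ref{lem:cost}. For $0\le j<m$ we have
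\[
 3tr_j\le s_{j+1}\le N\qquad\text{and}\qquad s_{j+1}/r_j\lesssim B.
\]
Let $\psi_j$ be the map of Proposition~\ref{prop:step} for $r=3tr_j$ and $s=2s_{j+1}$.

Since $B^{m-1}\le N$, we have $L^{m-1}\le B$. Moreover, $\log L\le(\eta_0+1)\log N$, so $L\le B^{O(1)}$. Therefore
\begin{equation}\label{eq:loss}
 L^{O(m)}B^d\le B^{O(1)}.
\end{equation}

Let $S\subset Y$ have at most $N$ points, and let $\pi_j\colon S\to S$ be a random map at scale $r_j$. Writing $\Delta\sigma=\sum\sigma'\otimes\sigma''$, we define a chain map $\Psi_j$ from $\ch(S)\otimes\ch(\Gamma)$ to itself by
\[
 \Psi_j(\sigma\otimes b)=\sum\sigma'\otimes\psi_j(\pi_j\sigma''\otimes b).
\]
As $\psi_j$ preserves the augmentation, $(\id\otimes\eps)\Psi_j=\id\otimes\eps$.

\begin{defn}
A \emph{block of level $j$} is an element $\sigma\otimes y$ of degree at most $d$, where $\sigma$ is a simplex in $S$ of diameter at most $t$, of one of the following two types.
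\begin{enumerate}[label=(\Roman*)]
\item $y$ is a simplex of dimension $q\le d-1$ that is $s_j$-close to $\sigma$. The \emph{cost} of the block is $B^{\dim\sigma}r_j^q$.
\item $\sigma$ is a vertex, and $y$ is any $d$-chain whose boundary is $s_j$-close to $\sigma$. The cost is $r_j^d\,\norm{\partial y}^{d/(d-1)}$.
\end{enumerate}
For a chain $u$, let $\cost_j(u)$ be the infimum of $\sum|a_i|\cost(\beta_i)$ over all expressions $u=\sum a_i\beta_i$ with $a_i\in\calZ$ and blocks $\beta_i$ of level $j$.
\end{defn}

The point of the next estimate is that it loses no power of $B$.

\begin{lem}\label{lem:cost}
We have $\bbE\cost_j(\Psi_ju)\lesssim\cost_{j+1}(u)$, uniformly in $u$ and $0\le j<m$.
\end{lem}

\begin{proof}
It suffices to treat one block of level $j+1$. Let first $\sigma\otimes b$ be of type (I), with $q=\dim b$. Consider the term of $\Delta\sigma$ with $\dim\sigma''=i$, and put $\tau=\pi_j\sigma''$. By Lemma~\ref{lem:random}, $\tau\ne0$ with probability $\lesssim r_j^{-i}$. In that case $\diam\tau\le3tr_j$, and $b$ is $2s_{j+1}$-close to $\tau$. So Proposition~\ref{prop:step}(2) applies to the faces of $\tau\otimes b$ of dimension at most $d-1$. Their images under $\psi_j$ are $(3tL^\kappa r_j+r_j+t)$-close to $\sigma'$, hence $s_j$-close if $j\ge1$. For $j=0$ they are $s_0$-close to $\sigma'$ for a constant $s_0$ independent of $N$; this defines $s_0$.

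If $i+q\le d-1$, then $\norm{\psi_j(\tau\otimes b)}\lesssim B^{i+q}$. If $i+q=d$, then $\sigma'$ is a vertex and $\norm{\partial\psi_j(\tau\otimes b)}\lesssim B^{d-1}$, so the term is a block of type (II). In both cases
\[
 \cost_j\bigl(\sigma'\otimes\psi_j(\tau\otimes b)\bigr)\lesssim B^{\dim\sigma-i}(Br_j)^{i+q}.
\]
Multiplying by $r_j^{-i}$ gives $B^{\dim\sigma}r_{j+1}^q$, which is the cost of $\sigma\otimes b$.

A block $F\otimes y$ of type (II) is sent to $F\otimes y'$, where $\partial y'=\psi_j(\pi_jF\otimes\partial y)$. As above, $\partial y'$ is $s_j$-close to $F$, and $\norm{\partial y'}\lesssim B^{d-1}\norm{\partial y}$. So its cost is $\lesssim r_{j+1}^d\norm{\partial y}^{d/(d-1)}$.
\end{proof}

\subsection{Decomposing and lifting cycles}
For a sufficiently large $A=A(d,\eta_0)$ we set
\begin{equation}\label{eq:Lambda}
 \Lambda(N)=B^A\le N^{A\sqrt\eta}\exp\bigl(A\sqrt{\log N\,\log\log N}\bigr).
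\end{equation}

\begin{thm}\label{thm:decompose}
Let $z\in\ch_{d-1}(\Gamma)$ be a cycle of diameter at most $D$, where $D\ge2$, and let $c\in\ch_d(Y)$ be a filling of $pz$, both of bounded mesh. Let $N\ge C(\norm c+D\norm z)$. Then $z=\sum_ia_i\zeta_i$, where $a_i\in\calZ$, each $\zeta_i$ is a cycle that is $C$-close to some coset, and
\[
 \sum_i|a_i|\,\norm{\zeta_i}^{d/(d-1)}\le\Lambda(N)\bigl(\norm c+D\norm z\bigr).
\]
\end{thm}

\begin{proof}
Assume $z\neq0$. Let $t$ bound the diameters of the simplices of $z$ and $c$ and of the $p$-images of the simplices of $z$. Let $V$ be the vertex set of $z$, and fix $g_0\in V$. Discard the components of $c$ that do not meet $pz$, and let $S$ consist of $p(V)$ and the vertices of $c$. Then $V$ and $S$ have at most $N$ points, and $g_0$ lies within $D+t\norm c\le N$ of every coset in $S$.

We first coarsen $z$. Define maps $\varpi_j\colon V\to V$ for $0\le j\le m$ as follows. Let $\varpi_0=\id$. Let $\varpi_j$ be constant with value $g_0$ if $j=m$ or $r_j\ge D$. The other $\varpi_j$ are independent random maps at scale $r_j$. For $j<m$, the map $\varpi_j$ moves points by at most $r_j$. For every $j$, it is injective on a given $k$-face of a simplex of $z$ with probability $\lesssim r_j^{-k}$. Let $h_j$ be the prism operator \eqref{eq:prism} for $f=\varpi_{j+1}$ and $f'=\varpi_j$, and set
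\[
 z_j=(p\otimes\varpi_j)\Delta z,\qquad w_j=(p\otimes h_j)\Delta z .
\]
Then $\partial w_j=z_j-z_{j+1}$, $z_m=pz\otimes g_0$, and $(\eps\otimes\id)z_0=z$.

If $r_j\ge D$, then $w_j=0$. Otherwise, consider one of the terms $\sigma\otimes b$ that a simplex of $z$ contributes to $w_j$, with $\dim b=k+1$ and $\dim\sigma=d-1-k$. By \eqref{eq:prism} and independence, it is nonzero with probability $\lesssim r_j^{-k}$. The simplex $b$ is $D$-close to $\sigma$, and it is $(t+2r_{j+1})$-close if $j+1<m$. So the term is a block of level $j+1$, of cost $\lesssim B^{d-1-k}r_{j+1}^{k+1}=B^dr_j^{k+1}$. Thus $\bbE\cost_{j+1}(w_j)\lesssim B^dr_j\norm z$. We fix the maps $\varpi_j$ so that
\begin{equation}\label{eq:wj}
 \sum_{j<m}\cost_{j+1}(w_j)\lesssim mB^dD\norm z .
\end{equation}

Next we claim that $\Psi_jz_j=z_j$ for $j<m$ and every value of $\pi_j$. Since $p$ commutes with $\Delta$, a simplex $b$ of $z$ contributes to $\Psi_jz_j$ the chain
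\[
 \sum pb'\otimes\psi_j(\pi_jpb''\otimes\varpi_jb'''),\qquad\text{where }(\Delta\otimes\id)\Delta b=\sum b'\otimes b''\otimes b'''.
\]
Here $\varpi_jb'''$ is $(t+2r_j)$-close to $\pi_jpb''$. By Proposition~\ref{prop:step}(1), the second factor equals $\eps(b'')\,\varpi_jb'''$, and the claim follows.

Now define
\[
 u_m=c\otimes g_0,\qquad u_j=\Psi_j(u_{j+1}+w_j)\quad\text{for }j=m-1,\dots,0,
\]
choosing $\pi_j$ at each step so that $\cost_j(u_j)$ is at most its expectation. We have $\partial u_m=z_m$, and the claim gives $\partial u_j=z_j$ by induction. Moreover, $\cost_m(u_m)\le B^d\norm c$. By Lemma~\ref{lem:cost}, \eqref{eq:wj} and \eqref{eq:loss},
\[
 \cost_0(u_0)\le L^{O(m)}B^d\bigl(\norm c+D\norm z\bigr)<\Lambda(N)\bigl(\norm c+D\norm z\bigr).
\]
Write $u_0$ as a combination of blocks of level $0$ and degree $d$ within this bound. The map $\eps\otimes\id$ kills those of type (I). If $a_i\,F_i\otimes y_i$ are the terms of type (II), then $z=\partial(\eps\otimes\id)u_0=\sum a_i\,\partial y_i$. Since $r_0=1$, the cycles $\zeta_i=\partial y_i$ are as required.
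\end{proof}

\begin{prop}\label{prop:lift}
Let $u\in\ch_{d-1}(Y)$ be a cycle of bounded mesh, and let $N\ge C\norm u$. Then there are a cycle $z\in\ch_{d-1}(\Gamma)$ and a filling of $u-pz$, both of bounded mesh and of norm at most $\Lambda(N)\norm u$.
\end{prop}

\begin{proof}
We may assume that $u$ is connected. Let $t$ bound its mesh, let $S$ be its vertex set, and let $g_0$ lie in one of the cosets in $S$. Then $\cost_m(u\otimes g_0)\le B^{d-1}\norm u$. By Lemma~\ref{lem:cost}, for suitable $\pi_j$ the cycle $\hat u=\Psi_0\cdots\Psi_{m-1}(u\otimes g_0)$ satisfies $\cost_0(\hat u)\le L^{O(m)}B^{d-1}\norm u$. Blocks of degree $d-1$ are of type (I) and cost at least $1$, so the same bound holds for $\norm{\hat u}$. We have $(\id\otimes\eps)\hat u=u$, and we set $z=(\eps\otimes\id)\hat u$.

On blocks of level $0$ and type (I), define inductively
\[
 h(\sigma\otimes b)=F*\bigl((\id\otimes\eps-\eps\otimes p-h\partial)(\sigma\otimes b)\bigr),
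\]
where $F$ is a vertex of $\sigma$. This chain has bounded norm, and its vertices lie in the set $\sigma\cup p(b)$, which has bounded diameter. Since $\partial h\hat u=u-pz$, the statement follows from \eqref{eq:loss}.
\end{proof}

\subsection{Filling exponents}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{A}]
The group $\Gamma$ is of type $\FP_d$ by Brown's criterion \cite[Proposition~1.1]{Br}, whose proof works over any ring.

Suppose that $\FV^d_\Gamma\preccurlyeq v^\gamma$ with $\gamma\ge d/(d-1)$. Fill the cycle $z$ of Proposition~\ref{prop:lift} in $\Gamma$, and project the filling to $Y$. This shows $\FV^d_X(v)\preccurlyeq(\Lambda(Cv)\,v)^\gamma$. The lower bound follows from \eqref{eq:Lambda}.

For the upper bound, suppose that $\FV^d_X\preccurlyeq v^\alpha$, where either $\alpha\ge2$ or $\alpha>2-1/e_{d-1}(\Gamma)$. Let $u$ be a $(d-1)$-cycle of norm at most $v$ in a free resolution for $\Gamma$. Then $\iota u$ is a sum of cycles of bounded mesh, of total norm at most $Cv$, and of diameter at most $D=Cv^{\alpha-1}$. Indeed, for $\alpha\ge2$ we take its components. Otherwise $d\ge3$, and we apply Lemma~\ref{lem:round} with $k=d-1$ and with $\gamma>e_{d-1}(\Gamma)$ chosen so that $2-1/\gamma<\alpha$.

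For each summand $z$, the cycle $pz$ has a filling of bounded mesh and norm at most $C\norm z^\alpha$. We apply Theorem~\ref{thm:decompose} with $N=Cv^\alpha$ and add up the results. This gives
\[
 \iota u=\sum a_i\zeta_i,\qquad\sum|a_i|\,\norm{\zeta_i}^{d/(d-1)}\le C\Lambda(Cv^\alpha)\,v^\alpha .
\]
Project $\zeta_i$ to the nearby coset and apply (iii). We obtain a filling of $\zeta_i$ of bounded mesh and norm at most $C\norm{\zeta_i}^{\lambda d/(d-1)}$. Since $\lambda\ge1$ and $|a_i|\ge1$ for $a_i\ne0$, it follows that
\begin{equation}\label{eq:final}
 \FV^d_\Gamma(v)\preccurlyeq\bigl(\Lambda(Cv^\alpha)\,v^\alpha\bigr)^\lambda .
\end{equation}
By \eqref{eq:Lambda}, this proves the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
In (1), Theorem~\ref{A} applies with every $0<\eta\le1$ and $\lambda>1$, and in every degree $2\le k\le d$. This gives the inequalities. The statement on Euclidean exponents follows by induction on $k$, because $2-\frac{k-2}{k-1}=\frac k{k-1}$. For (2), take $d=2$ and $\eta=0$, and let $\lambda$ decrease to $e_2(H)/2$. Recall that the lower bound does not use (iii).
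\end{proof}

The case $\eta=0$, $\lambda=1$, $\alpha=d=2$ of \eqref{eq:final} is the first half of Theorem~\ref{C}.

\begin{cor}\label{cor:quadratic}
If $H$ is undistorted and $\FV^2_X,\FV^2_H\preccurlyeq v^2$, then $\FV^2_\Gamma(v)\le v^2\exp(C\sqrt{\log v\,\log\log v})$ for large $v$.
\end{cor}

\section{Application to group extensions}

Let $H\hookrightarrow\Gamma\twoheadrightarrow Q$ be an extension with $H$ of type $\FP_d$ and $Q$ of type $\mathrm F_d$. Then $\Gamma$ acts with stabilizers $H$ on a $(d-1)$-connected free cocompact $Q$-simplicial complex. So the preceding results hold with $Q$ in place of $X$. In particular, we obtain the following.

\begin{cor}
Let $H$ be undistorted in $\Gamma$ and have Euclidean exponents up to degree $d$. Then $\Gamma$ has Euclidean exponents up to degree $d$ if and only if $Q$ does.
\end{cor}

Extensions also show the limits of our estimates. In the rest of this section, $\calZ=\bbZ$.

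\begin{example}\label{ex:products}
For $\Gamma=H\times\bbZ^2$ and $X=\bbR^2$, the upper bound in Corollary~\ref{B}(2) is $e_2(H)$. It is attained because $H$ is a retract of $\Gamma$.

Next let $\Gamma=\bbZ\times Q$, where $Q=BS(1,2)$ is the Baumslag--Solitar group, and let $X$ be the Cayley complex of $Q$. It is contractible of dimension $2$, so $e_3(X)=3/2$. It contains $2$-chains $c_n$ with $\norm{\partial c_n}\le Cn$ and $a_n=\norm{c_n}\ge2^n$. The chain $c_n\times[0,a_n]$ in $X\times\bbR$ has norm $a_n^2$. It is the only filling of its boundary, which has norm at most $Cna_n$. So $e_3(\Gamma)=2=2-1/e_2(\Gamma)$. Exponents of the form $2-1/s$ for products with $\bbZ$ go back to \cite{BBFS}.
\end{example}

\begin{thm}\label{thm:nilpotent}
There is a finitely generated nilpotent group $\Gamma=H\rtimes\bbZ$ such that $H$ is undistorted, $\FV^2_H\preccurlyeq v^2$, and $\FV^2_\Gamma\not\preccurlyeq v^2$.
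\end{thm}

\begin{proof}
Let $H$ be the central product of two copies of the free $2$-step nilpotent group of rank $9$. By a theorem of Young \cite{Y06,Y13}, such a central product has quadratic Dehn function, so $\FV^2_H\preccurlyeq v^2$. The real Lie algebra of $H$ is $V\oplus Z$, where $Z=[V,V]$, $\dim V=18$ and $\dim Z=36$. The groups $H/[H,H]$ and $[H,H]$ are lattices in $V$ and $Z$.

Consider the triples $(\varphi,a,b)\in\Hom(V,Z)\times V\times V$ with $|b|=1$ and $\varphi(b)=[a,b]$. They form a semialgebraic set of dimension $\dim\Hom(V,Z)+18+17-36$. Its projection to $\Hom(V,Z)$ is therefore nowhere dense, and it is invariant under scaling. So there is a linear map $\varphi\colon V\to Z$, integral with respect to the two lattices, such that
\begin{equation}\label{eq:generic}
 \varphi(b)\notin[V,b]\qquad\text{for all }b\in V\setminus\{0\}.
\end{equation}
Let $\Gamma=H\rtimes\bbZ$, where the generator acts by $h\mapsto h\,\varphi(h[H,H])$. Take a word of length $n$ in $\Gamma$ that represents an element of $H$. Cancelling the stable letters leaves a word of length at most $n$ in $H$, times an element of $[H,H]$ of size $O(n^2)$. The latter has length $O(n)$ in $H$. So $H$ is undistorted.

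The group $\Gamma$ is a lattice in the simply connected Lie group $G$ with Lie algebra $(\bbR T\oplus V)\oplus Z$, where $[T,b]=\varphi(b)$ and $Z$ is central. We call $\bbR T\oplus V$ the horizontal space. By \eqref{eq:generic}, $[T+a,b]\ne0$ for all $a,b\in V$ with $b\ne0$. Hence \emph{every abelian horizontal $2$-plane lies in $V$}. Choose a left-invariant Riemannian metric for which $Z$ is orthogonal to the horizontal space. Let $\delta_s$ be the automorphism of $G$ that acts by $s$ on the horizontal space and by $s^2$ on $Z$.

Fix $0\ne b\in V$. Let $t,x\colon G\to\bbR$ be homomorphisms with $dt(T)=dx(b)=1$, $dt(V)=0$ and $dx(T)=0$. Follow the left-invariant fields $T,b,-T,-b$ for unit time each. Then return to the starting point along a horizontal path in $\exp(V\oplus Z)$, which is possible because $V$ generates $V\oplus Z$. This gives a horizontal loop $\ell$ with $\int_\ell x\,dt\ne0$.

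Suppose that $\FV^2_\Gamma\preccurlyeq v^2$. The loop $\delta_n\ell$ has length $O(n)$. By the deformation theorem \cite[Section~10.3]{Ep}, it bounds an integral Lipschitz chain of mass $O(n^2)$. Let $R_n$ be the image of this chain under $\delta_{1/n}$. Then $\partial R_n=\ell$, and the masses of the $R_n$ are bounded, since $\delta_{1/n}$ is $\frac1n$-Lipschitz. Let $\theta$ be any left-invariant $1$-form that vanishes on the horizontal space. Since $\delta_{1/n}^*\theta=n^{-2}\theta$, we have $R_n(\theta\wedge\omega)=O(1/n)$ for every compactly supported $1$-form $\omega$.

By the Federer--Fleming compactness theorem \cite[Theorem~27.3]{Si}, a subsequence of the $R_n$ converges weakly to an integer rectifiable current $R$ with $\partial R=\ell$. It satisfies $R(\theta\wedge\omega)=0$. For compactly supported functions $f$ we also get
\[
 R(f\,d\theta)=\int_\ell f\theta-R(df\wedge\theta)=0.
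\]
So all the forms $\theta$ and $d\theta$ vanish on almost every tangent plane of $R$. These planes are therefore horizontal and abelian, and so $dt$ vanishes on them. For a cutoff function $\chi$ equal to $1$ near $\ell$ we conclude that $\int_\ell x\,dt=R(d(\chi x)\wedge dt)=0$, a contradiction.
\end{proof}

\section{Complexes that are not locally finite}\label{sec:general}

In this section we prove Theorem~\ref{D}. We may assume $\dim X\le d$. Fix orbit representatives for the simplices. Following \cite{SW}, the \emph{weight} $w(\sigma)$ is the least value of $1+|g|$ such that $g^{-1}\sigma$ is a representative, where $|g|$ is the word length. The function $\wFV^k_X$ is the filling function for the norm $\norm{\sum a_\sigma\sigma}_w=\sum|a_\sigma|w(\sigma)$. We assume that the stabilizer $\Gamma_\sigma$ of every $i$-simplex is of type $\FP_{d-i}$. Then $\Gamma$ is of type $\FP_d$ by \cite[Proposition~1.1]{Br}.

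Let $1\le n\le d$. We say that superadditive functions $\Phi_1,\dots,\Phi_n\colon[0,\infty)\to[0,\infty)$ \emph{dominate the stabilizers in degree $n$} if the following holds on $[1,\infty)$. Each $\Phi_k$ is at least the identity, $\Phi_1$ bounds the distortion of $\Gamma_\sigma$ for the representatives $\sigma$ of dimension $n-1$, and for $k\ge2$ the function $\Phi_k$ bounds $\FV^k_{\Gamma_\sigma}$ for those of dimension $n-k$.

\begin{thm}\label{thm:general}
Let $\Phi_1,\dots,\Phi_d$ dominate the stabilizers in degree $d$, and let $\Phi_0$ be superadditive with $\Phi_0(v)\ge v^2+\wFV^d_X(v^2)$. Then
\[
 \FV^d_\Gamma(v)\preccurlyeq\Phi_d\bigl(C\Phi_{d-1}(\cdots C\Phi_1(C\Phi_0(Cv))\cdots)\bigr).
\]
\end{thm}

\subsection{A double complex}
Choose an equivariant augmentation-preserving chain map $f$ from the homogeneous bar resolution of $\Gamma$ to $C_*(X)$ in degrees $\le d$. Restricted to increasing tuples, it is a chain map on $\ch(\Gamma)$. Let $t$ bound the mesh of the image of the map $\iota$ of Lemma~\ref{lem:compare} for $G=Y=\Gamma$. Choose a finite subcomplex $K\subset X$ that contains the representatives and supports $f(b)$ for all tuples $b$ of dimension $\le d$ in the $t$-ball around the identity. Set
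\[
 F_\sigma=\{g\in\Gamma\mid\sigma\subset gK\}.
\]
Then $F_{g\sigma}=gF_\sigma$, and $F_\sigma\subset F_\tau$ for $\tau\subset\sigma$. For a representative $\sigma$, the set $F_\sigma$ contains $\Gamma_\sigma$ and is a finite union of right cosets of it, so it lies in a bounded neighborhood of $\Gamma_\sigma$. Also, $w(\sigma)\le|g|+C$ for all $g\in F_\sigma$, and there is $g_\sigma\in F_\sigma$ with $w(\sigma)=1+|g_\sigma|$.

Let $\calD\subset C_*(X)\otimes\ch(\Gamma)$ be the subcomplex spanned by the cells $\sigma\otimes b$ with $b\subset F_\sigma$. The mesh of such a cell is that of $b$, and its weight is $1+\max_{g\in b}|g|$. For $c=\sum a_\sigma\sigma$ put $\tilde c=\sum a_\sigma\,\sigma\otimes g_\sigma\in\calD$, so that $\norm{\tilde c}_w=\norm c_w$.

\begin{lem}\label{lem:zigzag}
Let $\Phi_1,\dots,\Phi_n$ dominate the stabilizers in degree $n$. Let $x\in\calD$ be an $(n-1)$-cycle of bounded mesh with $(\id\otimes\eps)x=0$. Then $x$ has a filling $y\in\calD$ of bounded mesh with $(\id\otimes\eps)y=0$ and
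\[
 \norm y\le M:=C\Phi_n\bigl(\cdots C\Phi_1(C\norm x_w)\cdots\bigr),\qquad\norm y_w\le CM^2.
\]
\end{lem}

\begin{proof}
For $k=1,\dots,n$ in turn, we remove the part $\sum\sigma\otimes\zeta_\sigma$ of $x$ with $\dim\sigma=n-k$. Each $\zeta_\sigma$ is a $(k-1)$-cycle in $F_\sigma$. For $k=1$ this is the assumption on $x$. For $k\ge2$ it holds because $\partial x=0$ and the parts with larger $\dim\sigma$ have been removed. We choose fillings $y_\sigma$ of $\zeta_\sigma$ in $F_\sigma$ of bounded mesh, as follows.

For $k=1$, join a shortest element of the support of $\zeta_\sigma$ to each other element $g$ of the support by a path in $F_\sigma$ of length at most $C\Phi_1(C(1+|g|))$. By superadditivity, $\sum\norm{y_\sigma}\le C\Phi_1(C\norm x_w)$. For $k\ge2$, Lemma~\ref{lem:compare} and \eqref{eq:prism} give fillings with $\sum\norm{y_\sigma}\le C\Phi_k(C\sum\norm{\zeta_\sigma})$. We discard the components of $y_\sigma$ that do not meet $\zeta_\sigma$.

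Now subtract the boundary of $(-1)^{n-k}\sum\sigma\otimes y_\sigma$ from $x$. This removes the part in question and increases $\norm x$ by at most $C\sum\norm{y_\sigma}$. After $n$ steps nothing is left, and the bound on $\norm y$ follows. All vertices used lie within $CM$ of the identity, which gives the bound on $\norm y_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The asserted bound is superadditive. So it suffices to fill a connected $(d-1)$-cycle $z\in\ch(\Gamma)$ of mesh at most $t$ and norm $v$, and we may assume that the identity is one of its vertices. The cycle $\hat z=(f\otimes\id)\Delta z$ lies in $\calD$ by the choice of $K$, and $\norm{\hat z}_w\le Cv^2$. Hence $fz=(\id\otimes\eps)\hat z$ has a filling $c$ in $X$ with $\norm c_w\le\Phi_0(Cv)$.

Apply Lemma~\ref{lem:zigzag} with $n=d$ to $x=\hat z-\partial\tilde c$. Since $d\ge2$, we have $(\eps\otimes\id)x=z$. So $(\eps\otimes\id)y$ is the required filling of $z$.
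\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The first part follows from Theorem~\ref{thm:general}. For the converse, assume (SW2) and that $\FV^d_\Gamma$ is polynomial. Let $u$ be a $(d-1)$-cycle in $X$. Apply Lemma~\ref{lem:zigzag} with $n=d-1$ to $x=\partial\tilde u$. Then $\hat u=\tilde u-y$ is a cycle of bounded mesh with $(\id\otimes\eps)\hat u=u$, and its weighted norm is polynomial in $\norm u_w$. The cycle $z=(\eps\otimes\id)\hat u$ has a filling $y'$ of bounded mesh and polynomial norm. After discarding components, $y'$ lies within polynomial distance of the identity. By equivariance, $\norm{fy'}_w$ is polynomial in $\norm u_w$.

Through increasing tuples, $\calD$ embeds in the analogous complex built from the bar resolution. The latter is a free $\Gamma$-complex, with finitely many orbits of cells of bounded mesh in each degree. On it, the maps $\id\otimes\eps$ and $f\circ(\eps\otimes\id)$ to $C_*(X)$ are equivariantly homotopic in degrees $\le d-1$. So $u-fz$ has a filling of weighted norm at most $C\norm{\hat u}_w$. Adding $fy'$ completes the proof.
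\end{proof}

\subsection{The role of local finiteness}
Our last example shows that the unweighted filling functions of $X$ do not suffice in general. By \cite[Proposition~5.15]{SW}, it also gives a negative answer to \cite[Question~5.22]{SW}.

\begin{example}\label{ex:square}
Let $\calZ=\bbZ$. Let $R$ be the fundamental group of a closed fibered hyperbolic $3$-manifold, and let $M<R$ be the fiber group, which is exponentially distorted. In $G=M\times R$ consider $E_1=M\times1$ and $E_2=\{(m,m)\mid m\in M\}$. Set
\[
 \Gamma=\langle G,t_1,t_2\mid[t_1,E_1]=[t_2,E_2]=[t_1,t_2]=1\rangle .
\]
The subgroups $G,E_1,E_2$ are retracts of $\Gamma$, hence undistorted. They are $\operatorname{CAT}(0)$-groups, so they have Euclidean exponents in all degrees.

Let $X$ be the square complex with vertices $\gamma G$, with an edge $\gamma E_i$ from $\gamma G$ to $\gamma t_iG$, and with one square for each $\gamma\in\Gamma$, whose sides are $\gamma E_1$, $\gamma t_1E_2$, $\gamma t_2E_1$ and $\gamma E_2$. Every edge loop is traced by a relation of $\Gamma$, and every defining relator traces a point, a backtrack or the boundary of a square. So $X$ is simply connected. Its links are bipartite, and they have no double edges because $E_1\cap E_2=1$. Hence $X$ is a $\operatorname{CAT}(0)$ square complex, and $\FV^2_X\preccurlyeq v^2$.

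For $m\in M$ put $a=(m,1)$ and $g=(1,m^{-1})$, so that $a\in E_1\cap gE_2$. The sides of the square $a$ are
\[
 E_1,\qquad t_1gE_2,\qquad gt_2g^{-1}E_1,\qquad gE_2 .
\]
They have weight at most $C(1+|m|_R)$. The square is the only filling of its boundary, and its weight is at least $|m|_M/C$. So $\wFV^2_X$ grows at least exponentially. Barycentric subdivision does not affect these estimates. By Theorem~\ref{D}, $\FV^2_\Gamma$ is not polynomial.
\end{example}

\end{document}
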